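\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wU}{\widetilde{U}}

\title{Hirota equations for elliptic orbifold lines\\ without mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Milanov proved that the total descendant potentials of the elliptic orbifold lines $\PP^1_{3,3,3}$, $\PP^1_{2,4,4}$, and $\PP^1_{2,3,6}$ satisfy a system of Hirota quadratic equations. His argument relies on mirror symmetry, on the monodromy of twisted periods, and on a connection formula derived from the Painlev\'e property. We give a short proof which uses none of these. Apart from standard results in Gromov--Witten theory, it requires only linear differential equations and elementary complex analysis. It also shows that the constant function is a solution, as Milanov's numerical computations suggested.
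\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By the theorem of Witten and Kontsevich \cite{Wi1991,Ko1992}, the Gromov--Witten (GW) potential of a point satisfies the bilinear equations of the KdV hierarchy. By the theorem of Givental and Teleman \cite{Giv2001,Te2012}, the potential of any target with semisimple quantum cohomology is assembled from several copies of that of a point. One may therefore try to assemble the bilinear equations as well. Givental \cite{Giv2003} did this for singularities of type $A$, using vertex operators whose coefficients are periods. Hirota quadratic equations (HQEs) were subsequently found for all simple singularities \cite{GM2005,FGM2010}, for the Fano orbifold lines \cite{MST2016}, and recently for Hurwitz spaces of genus $0$ \cite{CLS}. In \cite{Mi2026}, Milanov settled the case of the three elliptic orbifold lines with three orbifold points. The aim of the present paper is to simplify the proof of his theorem.

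The general scheme goes back to \cite{Giv2003,GM2005}, and we keep it. The bilinear operator is deformed to a semisimple point $t$ of quantum cohomology, where it is singular only at the canonical coordinates $\lambda=u_i$. The singularities are then removed one at a time with the help of KdV. In \cite{Mi2026} this requires substantial preparation. The reflection vectors, which describe the monodromy around the $u_i$, are identified by means of mirror symmetry and Gabrielov's description of vanishing cycles. The coefficients of the bilinear operator are continued from $\lambda=\infty$ to $\lambda=u_i$ by two theorems from \cite{Mi2019,MilSa} that rest on the Painlev\'e property. The Virasoro term is analyzed through twisted periods. Finally, the operator is conjugated by the quantized calibration, and a series of tameness estimates is needed to control the result.

Let us explain the four observations that replace these steps. First, at Novikov parameter $Q=0$ the periods are elementary functions of the roots of three trinomials. This gives all but two of the reflection vectors at once, and the maximum principle gives the last two (Section \ref{sec:int}). Second, the propagator can be written as an integral which is linear in one of the period vectors. Its behavior at $u_i$ can be read off from this formula (Section \ref{sec:phase}). Third, after adding one logarithmic period, the Virasoro term becomes the Casimir element of a non-degenerate form (Section \ref{sec:def}). Fourth, the calibration is trivial at $t=0$, so the descendant equations are just the limit of the ancestor equations as $t\to0$. In suitably rescaled variables, each of these equations is a statement about a single polynomial. Thus neither conjugation by the calibration nor tameness estimates are needed.

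Several other ideas are borrowed. Reflection vectors were computed by degenerating a Novikov variable, in the case of blowups, by Milanov and Xia \cite{MX}. Our trinomials are suggested by the mirror models in \cite{MT2008,MST2016}. The local theory of periods in Section \ref{sec:per} is classical (see \cite{Du1999,Giv2003}), and the extra period corresponds to Saito's hyperbolic extension of an elliptic root system \cite{Sa}. The differential equations of the propagator and the formula for the central term appear in \cite{Mi2026}. So does the idea of obtaining the Kac--Wakimoto form of KdV from a product of two KdV operators, which is used there to prove an observation of Bakalov. We include proofs of everything that we take from these sources. The results that we use without proof are collected in Section \ref{sec:gw}.

\subsection{Cohomology and $K$-theory of the orbifolds}

Our conventions are those of \cite{Mi2026}. Let $a=(a_1,a_2,a_3)$ be $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$, so that $\sum_j1/a_j=1$. Put $l=a_3$ and $N=a_1+a_2+a_3-1$. Unless stated otherwise, the indices run over $1\le j\le3$ and $1\le p\le a_j-1$. The Chen--Ruan cohomology $H$ of $\PP^1_a$ has dimension $N$. It has a basis consisting of the unit $\phi_{0,0}=1$, the point class $\phi_{0,1}=P$, and the units $\phi_{j,p}$ of the twisted sectors. Their degrees are $0$, $1$, and $p/a_j$, and the non-zero Poincar\'e pairings are $(1,P)=1$ and $(\phi_{j,p},\phi_{j,a_j-p})=1/a_j$. The grading operator $\theta=\frac12-\deg$ is skew-symmetric.

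The lattice $K=K^0(\PP^1_a)$ is spanned by the line bundles $E=L_1^{k_1}L_2^{k_2}L_3^{k_3}$, where $L_j^{a_j}=L$ does not depend on $j$. On $K_\CC=K\otimes\CC$ we have linear functions determined by
\[
\rk E=1,\qquad \deg E=\sum_j k_j/a_j,\qquad \chi_{j,p}(E)=e^{-2\pi\ii pk_j/a_j}\quad(p\in\ZZ).
\]
Iritani's map \cite{Iri2009} is the isomorphism $\Psi:K_\CC\to H$ given by
\[
\Psi(\alpha)=\rk\alpha+(2\pi\ii\deg\alpha-\rk\alpha\,\log Q)\,P+\sum_{j,p}\Gamma(1-p/a_j)\,\chi_{j,p}(\alpha)\,\phi_{j,p}.
\]
The form $\langle\alpha,\beta\rangle=\frac1{2\pi}(\Psi(\alpha),e^{\pi\ii\theta}\Psi(\beta))$ is the Euler pairing, so it is integral on $K$. Put $(\alpha|\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$ and
\begin{gather*}
\Phi=\{\alpha\in K:(\alpha|\alpha)=2\},\qquad
\Phi_{\rm aff}=\{\alpha\in\Phi:\langle\alpha,L^{-1}\rangle=0\},\\
\varpi=L-1,\qquad
\delta=-2l+\sum_j\frac l{a_j}\big(1+L_j^{-1}+\dots+L_j^{-a_j+1}\big).
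\end{gather*}
The elements of $\Phi$ are called roots.

\subsection{The descendant potential and the vertex operators}

Let $0<|Q|<1$. The total descendant potential of $\PP^1_a$ is
\[
\D(\hbar,\mathbf t)=\exp\sum_{g,n,d}\hbar^{g-1}\frac{Q^d}{n!}\langle\mathbf t(\psi),\dots,\mathbf t(\psi)\rangle_{g,n,d},
\]
where $\mathbf t\in H[z]$. We denote the coefficient of $\phi_{0,0}z^k$ in $\mathbf t$ by $t_{k,0,0}$. All operators will be written in the variable $\x=\mathbf t/\sqrt\hbar$, in which they do not involve $\hbar$.

For a series $f\in H[\![z,z^{-1}]\!]$, let $f^+$ be its part with non-negative powers of $z$ and $f^-=f-f^+$. Put $\omega(f,g)=\operatorname{Res}_{z=0}(f(-z),g(z))\,dz$ and
\[
\widehat f=\omega(f,\x)-\partial_{f^+},\qquad \Gamma^f=e^{\omega(f,\x)}e^{-\partial_{f^+}},
\]
where $\partial_{f^+}$ is the derivative with respect to $\x$ in the direction $f^+$. On functions of two variables $\x',\x''$ we have the operators $J^f=\widehat f\otimes1-1\otimes\widehat f$ and $X^f=\Gamma^f\otimes\Gamma^{-f}$. Explicitly,
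\begin{equation}\label{X}
(X^fF)(\x',\x'')=e^{\omega(f,\x'-\x'')}F(\x'-f^+,\x''+f^+),\qquad X^gX^f=e^{2\omega(g^+,f)}X^{g+f}.
\end{equation}
The normally ordered product $\no{J^fJ^g}$ is the coefficient of $\varepsilon\varepsilon'$ in $X^{\varepsilon f+\varepsilon'g}$. Note that if $F$ is a polynomial and $\x',\x''\in H[z]$, then $(X^fF)(\x',\x'')$ is an entire function of finitely many coefficients of $f$, and it is polynomial in $f^+$.

The calibrated periods of $\alpha\in K_\CC$ and their generating series are
\[
I^{(\nu)}_\alpha(\lambda)=\frac{\lambda^{\theta-\nu-1/2}}{\Gamma(\theta-\nu+\frac12)}\Psi(\alpha),\qquad
f^\nu_\alpha(\lambda)=\sum_{n\in\ZZ}I^{(n+\nu)}_\alpha(\lambda)(-z)^n\qquad(\nu\in\CC).
\]
We write $f_\alpha=f^0_\alpha$, $X^\alpha=X^{f_\alpha}$, $J^\nu_\alpha=J^{\partial_\lambda f^\nu_\alpha}$, and $J_\alpha=J^0_\alpha$.

\subsection{Milanov's bilinear operator}

For $\alpha,\beta\in K$, the normal ordering of $\Gamma^{f_\alpha(\lambda)}\Gamma^{f_\beta(\mu)}$ produces the phase factor
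\[
B^{\alpha,\beta}(\lambda,\mu)=\exp\omega\big(f_\alpha^+(\lambda),f_\beta(\mu)\big),\qquad|\lambda|>|\mu|.
\]
Put
\begin{equation}\label{b}
b_\alpha(\lambda)=\lim_{\mu\to\lambda}\ (\lambda-\mu)^{-(\alpha|\alpha)}B^{\alpha,\alpha}(\lambda,\mu).
\end{equation}
Let $\{\alpha_i\}$ and $\{\beta_i\}$ be bases of $K_\perp=\{\alpha\in K_\CC:\rk\alpha=\deg\alpha=0\}$ with $(\alpha_i|\beta_k)=\delta_{ik}$. The Virasoro term and the bilinear operator are
\begin{align}
\label{vir}
\mathcal L(\lambda)&=\frac{\operatorname{tr}(\frac14+\theta\theta^T)}{2\lambda^2}
+\frac12\sum_{i=1}^{N-2}\no{J_{\alpha_i}J_{\beta_i}}
+\frac1{4\pi\ii\,l}\,\partial_\nu\big(\no{J^\nu_\delta J^{-\nu}_\varpi}-\no{J^\nu_\varpi J^{-\nu}_\delta}\big)\Big|_{\nu=0},\\
\label{Om}
\Omega_{\rm aff}(\lambda)&=\sum_{\alpha\in\Phi_{\rm aff}}b_\alpha X^\alpha-\sum_{n\in\ZZ}b_{n\delta}X^{n\delta}\,\mathcal L(\lambda).
\end{align}

\subsection{The theorem}

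\begin{theorem}\label{main}
Let $0<|Q|<1$ and $m\in\ZZ$. After the substitution
\[
t'_{0,0,0}-t''_{0,0,0}=m\sqrt\hbar,\qquad t'_{k,0,0}=t''_{k,0,0}\quad(k>0),
\]
the coefficient of each monomial in $\mathbf t'$, $\mathbf t''$, and $\hbar^{\pm1/2}$ in
$\Omega_{\rm aff}(\lambda)\big(\D(\hbar,\mathbf t')\D(\hbar,\mathbf t'')\big)$
is a polynomial in $\lambda$. The same is true if $\D$ is replaced by $1$.
\end{theorem}

The statement about $\D$ is the main theorem of \cite{Mi2026}. The statement about $1$ was tested there numerically for $a=(3,3,3)$.

\subsection{Plan of the paper}

Section \ref{sec:lat} contains explicit computations with the calibrated periods, and Section \ref{sec:gw} recalls the necessary facts from GW theory. In Section \ref{sec:refl} we deform the periods and prove that the reflection vectors are roots. The phase factors are deformed in Section \ref{sec:phase}. In Section \ref{sec:hqe} we prove the HQEs for the ancestors and let $t\to0$.

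\section{The lattice and the calibrated periods}\label{sec:lat}

\subsection{The intersection pairing}

\begin{lemma}\label{le:lat}
\begin{enumerate}
\item[a)] We have $(\alpha|\beta)=\lambda\,(I^{(0)}_\alpha(\lambda),I^{(0)}_\beta(\lambda))$. For line bundles $E=\prod L_j^{k_j}$ and $E'=\prod L_j^{k'_j}$, the number $(E|E')+1$ counts the indices $j$ with $k_j\equiv k'_j\pmod{a_j}$.
\item[b)] The form $(\ |\ )$ is positive semi-definite on $K$, and its radical is $\ZZ\delta\oplus\ZZ\varpi$. The set $\Phi$ is finite modulo the radical, and $\Phi_{\rm aff}$ is a set of representatives for $\Phi/\ZZ\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection formula for the gamma function gives
\[
\langle\alpha,\beta\rangle=\rk\alpha\deg\beta-\rk\beta\deg\alpha+\sum_{j,p}\frac{\chi_{j,-p}(\alpha)\chi_{j,p}(\beta)}{a_j(1-e^{2\pi\ii p/a_j})},
\qquad
(\alpha|\beta)=\sum_{j,p}\frac{\chi_{j,-p}(\alpha)\chi_{j,p}(\beta)}{a_j}.
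\]
Part a) follows, because $I^{(0)}_\alpha(\lambda)=\rk\alpha+\sum_{j,p}\chi_{j,p}(\alpha)\lambda^{-p/a_j}\phi_{j,p}$ and $\sum_j1/a_j=1$.

On $K$ we have $\chi_{j,-p}=\overline{\chi_{j,p}}$. Hence the form is semi-definite, and its radical is the common kernel of the $\chi_{j,p}$. This kernel contains $\delta$ and $\varpi$, for which $(\rk,\deg)$ equals $(l,-l)$ and $(0,1)$, and it is spanned by them over $\CC$. Suppose that $c\delta+c'\varpi\in K$. The function $\frac1l\sum_{p=0}^{l-1}\chi_{3,p}$ is integral on line bundles and hence on $K$, so $c\in\ZZ$. Since $\langle\varpi,L^{-1}\rangle=-1$, we get $c'\in\ZZ$, and also the statement about $\Phi_{\rm aff}$. The quotient of $K$ by the radical is positive definite, so it has finitely many vectors of square $2$.
\end{proof}

In particular, two roots satisfy $|(\alpha|\varphi)|\le2$, with equality exactly when $\alpha\in\pm\varphi+\ZZ\delta+\ZZ\varpi$. We put $K_0=\CC\delta\oplus\CC\varpi$.

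\subsection{Phase factors of line bundles}

\begin{lemma}\label{le:B0}
For $\alpha,\beta\in K$ we have
\[
\partial_\lambda\log B^{\alpha,\beta}=\frac{\mu\,(I^{(0)}_\alpha(\lambda),I^{(0)}_\beta(\mu))}{\lambda-\mu},\qquad
\lim_{\lambda\to\infty}\log B^{\alpha,\beta}=-\rk\alpha\,(I^{(-1)}_\beta(\mu),1).
\]
The phase factor extends meromorphically to $\operatorname{Re}\lambda,\operatorname{Re}\mu>0$, and $B^{\alpha,\beta}(\lambda,\mu)=B^{\beta,\alpha}(\mu,\lambda)$.
\end{lemma}

\begin{proof}
Since $\log B^{\alpha,\beta}$ is bilinear, it is enough to consider line bundles $E,E'$ as above. Put $\xi_j=e^{2\pi\ii k_j/a_j}\lambda^{1/a_j}$ and $\eta_j=e^{2\pi\ii k'_j/a_j}\mu^{1/a_j}$. In the sum
\[
\log B^{E,E'}=\sum_{k\ge0}(-1)^{k+1}\big(I^{(k)}_E(\lambda),I^{(-k-1)}_{E'}(\mu)\big),
\]
the untwisted components contribute $-(1,I^{(-1)}_{E'})=\log Q-2\pi\ii\deg E'$. The $\phi_{j,p}$-component of $I^{(k)}_E$ contributes $-(\eta_j/\xi_j)^n/n$, where $n=p+ka_j$. This gives the limit, and also
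\[
(\lambda-\mu)\,\partial_\lambda\log B^{E,E'}=\sum_{j,p}a_j^{-1}(\eta_j/\xi_j)^p=\mu\,(I^{(0)}_E(\lambda),I^{(0)}_{E'}(\mu)).
\]
Summing the series and using $\xi_1\xi_2\xi_3=e^{2\pi\ii\deg E}\lambda$, we obtain the symmetric expression
\[
B^{E,E'}(\lambda,\mu)=Q\,e^{-2\pi\ii(\deg E+\deg E')}\,\frac{(\xi_1-\eta_1)(\xi_2-\eta_2)(\xi_3-\eta_3)}{\lambda-\mu}.\qedhere
\]
\end{proof}

\subsection{A logarithmic period}

Let us adjoin a new vector $\Lambda$ to $K_\CC$. Put $\wK=K_\CC\oplus\CC\Lambda$ and
\begin{equation}\label{Lambda}
I^{(n)}_\Lambda(\lambda)=-\frac1{2\pi\ii}\,\partial_\nu I^{(n+\nu)}_\varpi(\lambda)\Big|_{\nu=0}\qquad(n\in\ZZ).
\end{equation}
The notation $I^{(n)}_\alpha$, $f_\alpha$, $J_\alpha$ extends to $\alpha\in\wK$ by linearity. We still have $\partial_\lambda I^{(n)}_\alpha=I^{(n+1)}_\alpha$. Since $\Psi(\varpi)=2\pi\ii P$, we get $I^{(0)}_\Lambda=P/\lambda$. Hence the first formula of Lemma \ref{le:lat}, a) holds on $\wK$ if we set $(\Lambda|\Lambda)=0$ and $(\Lambda|\alpha)=\rk\alpha$ for $\alpha\in K_\CC$. The extended form is non-degenerate on the $N$-dimensional space $\wK/\CC\varpi$, where it has the dual bases
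\begin{equation}\label{bases}
\{\alpha_1,\dots,\alpha_{N-2},\delta/l,\Lambda\}\quad\text{and}\quad\{\beta_1,\dots,\beta_{N-2},\Lambda,\delta/l\}.
\end{equation}

\section{Ancestors and Givental's formula}\label{sec:gw}

We need quantum cohomology only at the points $t=\sum_jy_j\phi_{j,1}$, where $y\in\CC^3$. A genus-$g$ invariant with homogeneous insertions $\phi_i\psi^{k_i}$ ($1\le i\le n$) vanishes unless
\begin{equation}\label{dim}
\sum_i(k_i+\deg\phi_i)=2g-2+n.
\end{equation}
Therefore each correlator at the point $t$ is a polynomial in $y$.

\subsection{Genus zero}

The following initial data are known (see \cite{IST}). At $Q=0$ and $t=0$, the product satisfies $\phi_{j,1}^p=\phi_{j,p}$ and $a_j\phi_{j,1}^{a_j}=P$. A degree-$0$ invariant with twisted insertions at two different orbifold points vanishes. In degree $1$ we have $\langle\phi_{1,1},\phi_{2,1},\phi_{3,1}\rangle_{0,3,1}=1$. We also have the usual selection rule, which comes from pulling back $L_j$: in a non-zero invariant of degree $d$, the indices $p$ of the insertions $\phi_{j,p}$ with a given $j$ add up to $d$ modulo $a_j$.

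Let $\bullet$ be the quantum product at $t$. Put $\tilde y_j=(1-1/a_j)y_j$, and let $A=\sum_j\tilde y_j\,\phi_{j,1}\bullet$ be the multiplication by the Euler field. It is self-adjoint, and it vanishes at $t=0$. The calibration $S(t,z)=\sum_{k\ge0}S_kz^{-k}$ is defined by $S_0=1$ and
\[
(S_k\phi,\phi')=\sum_{n,d}\frac{Q^d}{n!}\langle\phi\,\psi^{k-1},\phi',t,\dots,t\rangle_{0,n+2,d}.
\]
It preserves $\omega$, and $S_11=t$. The quantum differential equations and the divisor equation give (see \cite{Giv2001,Iri2009})
\begin{equation}\label{S}
kS_k+[\theta,S_k]=AS_{k-1},\qquad Q\partial_QS_k=(P\bullet)\,S_{k-1}-S_{k-1}\,(P\cup).
\end{equation}
For $s>0$ put $t^s=s^{-\theta-1/2}t$, so that $t^s\to0$ as $s\to\infty$. From \eqref{dim} and the string equation we get
\begin{equation}\label{homS}
A(t^s)=s^{-1-\theta}A(t)s^\theta,\qquad S_k(t^s)=s^{-k-\theta}S_k(t)s^\theta,\qquad S(0,z)=1.
\end{equation}

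\subsection{The ancestor potential}

In the variable $\x$, the total ancestor potential reads
\[
\A_t(\x)=\exp\sum_{2g-2+n>0}\frac{\hbar^{(2g-2+n)/2}}{n!}\langle\x(\overline\psi),\dots,\x(\overline\psi)\rangle_{g,n}(t),
\]
where the classes $\overline\psi$ are pulled back from $\overline{\mathcal M}_{g,n}$. Each power of $\sqrt\hbar$ involves finitely many pairs $(g,n)$, and the classes $\overline\psi$ are nilpotent. Thus
\begin{equation}\label{Fk}
\A_t(\x')\A_t(\x'')=\sum_{k\ge0}\hbar^{k/2}F_k(t;\x',\x''),
\end{equation}
where $F_0=1$ and each $F_k$ is a \emph{polynomial} in $y$ and in finitely many components of $\x'$ and $\x''$.

Descendants and ancestors are related by the Kontsevich--Manin formula \cite{KM,Giv2001}, that is, $\D=e^{F^{(1)}(t)}\widehat S(t)^{-1}\A_t$, where $F^{(1)}$ is the primary genus-$1$ potential. Since $S(0,z)=1$, it gives
\begin{equation}\label{DA}
\D=e^{F^{(1)}(0)}\A_0.
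\end{equation}
It also expresses each ancestor correlator at $t$ as a polynomial in $y$ and the descendant correlators. The correlators at $t=0$ converge for $|Q|<1$, as a consequence of their quasi-modularity (see \cite{MiR}, and \cite{SZ} for a proof without mirror symmetry). Therefore $A$, $S_k$, and $F_k$ are holomorphic for $|Q|<1$.

\subsection{Higher-genus reconstruction and KdV}

Suppose that the eigenvalues $u_1,\dots,u_N$ of $A$ are distinct. Then the quantum product is semisimple. Its normalized idempotents $e_i$ form an orthonormal eigenbasis of $A$, and we write $1=\sum_i\Delta_i^{-1/2}e_i$ and $\x=\sum_i\x^ie_i$. Givental's series $R=1+R_1z+\cdots$ preserves $\omega$ and is determined by
\begin{equation}\label{R}
(A-u_i)R_{k+1}e_i=(\theta-k)R_ke_i.
\end{equation}
Its quantization acts on polynomials by $(\widehat RF)(\x)=(e^{V/2}F)(R^{-1}\x)$, where $V$ is a second-order operator with constant coefficients. It satisfies $\widehat R\,\widehat f=\widehat{Rf}\,\widehat R$ for $f\in H(\!(z)\!)$. With the dilaton shift written out, the Givental--Teleman theorem \cite{Giv2001,Te2012} (see also \cite{CI}) states that
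\begin{equation}\label{GT}
\A_t=\widehat R\prod_{i=1}^N\tau_i(\x^i),\qquad
\tau_i(\x^i)=\D_{\rm pt}\big(\hbar\Delta_i,\sqrt{\Delta_i}\,(\sqrt\hbar\,\x^i+\mathbf d^i)\big).
\end{equation}
Here $\D_{\rm pt}$ is the descendant potential of a point and $\sum_i\mathbf d^ie_i=z(1-R^{-1})1$. Since $\mathbf d^i=O(z^2)$, each $\tau_i$ is a power series in $\sqrt\hbar$ with polynomial coefficients.

By the Witten--Kontsevich theorem and the translation invariance of KdV, $\tau_i$ is a KdV tau-function in the times $x^i_k/(2k+1)!!$. Let us put
\[
f_{\rm pt}(w)=\sqrt{2\pi}\sum_{n\in\ZZ}\frac{w^{-2n-1}}{\Gamma(\frac12-n)}\,e_i\,(-z)^n.
\]
Then $\Gamma^{\pm f_{\rm pt}/2}$ are the usual KdV vertex operators with spectral parameter $\sqrt2\,w$. The bilinear identity of KdV says that $X^{f_{\rm pt}/2}(\tau_i\otimes\tau_i)$ contains no negative odd powers of $w$. The following consequence is due to Givental \cite{Giv2003}.

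\begin{proposition}\label{prop:kdv}
For all $i$ and $k$, the series $X^{Rf_{\rm pt}/2}F_k\in\CC[\x',\x''](\!(w)\!)$ contains no negative odd powers of $w$.
\end{proposition}

\begin{proof}
For $f=\pm f_{\rm pt}/2$ we have $\widehat R\,\Gamma^f\widehat R^{-1}=e^{\widehat{Rf^-}}e^{\widehat{Rf^+}}=e^{c}\,\Gamma^{Rf}$, where the normal ordering constant $c$ is quadratic in $f^-$. The coefficient of $z^{-n-1}$ in $f^-$ is a multiple of $w^{2n+1}$. Hence these operators converge $w$-adically on polynomials, and $c\in w^2\CC[\![w^2]\!]$. By \eqref{GT},
\[
X^{Rf_{\rm pt}/2}(\A_t\otimes\A_t)=e^{-2c}(\widehat R\otimes\widehat R)\Big(X^{f_{\rm pt}/2}(\tau_i\otimes\tau_i)\prod_{i'\ne i}\tau_{i'}\otimes\tau_{i'}\Big),
\]
and the right-hand side has no negative odd powers of $w$.
\end{proof}

\section{Periods and reflection vectors}\label{sec:refl}

\subsection{The periods at $t$}\label{sec:per}

For $\alpha\in\wK$ let us define $f_\alpha(t,\lambda)=S(t,z)f_\alpha(\lambda)=\sum_nI^{(n)}_\alpha(t,\lambda)(-z)^n$, that is,
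\[
I^{(n)}_\alpha(t,\lambda)=\sum_{k\ge0}(-1)^kS_k\,I^{(n+k)}_\alpha(\lambda).
\]
Let $\|A\|$ be the operator norm for the Hermitian metric in which our basis of $H$ is orthonormal. The eigenvalues of $\operatorname{ad}\theta$ lie in $[-1,1]$. By \eqref{S}, the Hilbert--Schmidt norm of $S_k$ ($k\ge2$) is therefore at most $\|A\|/(k-1)$ times that of $S_{k-1}$. Hence the series converges for $|\lambda|>\|A\|$, locally uniformly in all variables. We use the principal branch of $\log\lambda$ on the half-plane $\Pi=\{\operatorname{Re}\lambda>\|A\|\}$, and all analytic continuations start there. From now on $t$ is usually suppressed, and we abbreviate
\[
I_\alpha=I^{(0)}_\alpha(t,\lambda),\qquad Z_\alpha=(I^{(-1)}_\alpha(t,\lambda),1).
\]

\begin{proposition}\label{prop:per}
\begin{enumerate}
\item[a)] We have $\partial_\lambda I^{(n)}_\alpha=I^{(n+1)}_\alpha$. If $\alpha\in K_\CC$ or $n\ge0$, then
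\begin{align}
\label{ode}(\lambda-A)\,\partial_\lambda I^{(n)}_\alpha&=(\theta-n-\tfrac12)I^{(n)}_\alpha,\\
\label{hom}I^{(n)}_\alpha(t^s,\lambda)&=s^{n+1/2-\theta}I^{(n)}_\alpha(t,s\lambda).
\end{align}
\item[b)] The map $\alpha\mapsto I^{(-1)}_\alpha$ identifies $K_\CC$ with the space of solutions of \eqref{ode} for $n=-1$. The resulting monodromy action on $K_\CC$ is locally constant in $Q$.
\item[c)] We have $(I_\alpha,(\lambda-A)I_\beta)=(\alpha|\beta)$ for all $\alpha,\beta\in\wK$.
\item[d)] For $\kappa\in K_0$, the coefficients of $f_\kappa$ are polynomials in $\lambda$. Moreover, $f_\kappa^+=I_\kappa=\rk\kappa\cdot1$ and $Z_\kappa=2\pi\ii\deg\kappa-\rk\kappa\,\log Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) These identities hold at $t=0$. They carry over to all $t$ by \eqref{S} and \eqref{homS}.

b) The map is injective at $t=0$, and hence for all $t$ by letting $s\to\infty$ in \eqref{hom}. The calibrated periods satisfy $Q\partial_QI^{(n)}_\alpha=-P\cup I^{(n+1)}_\alpha$. Together with \eqref{S}, this gives
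\[
Q\partial_QI^{(-1)}_\alpha=-P\bullet I_\alpha=-P\bullet(\lambda-A)^{-1}(\theta+\tfrac12)I^{(-1)}_\alpha.
\]
The coefficients of this equation are single-valued in $\lambda$, so the monodromy does not vary with $Q$.

c) Since $\theta$ is skew-symmetric, this pairing is independent of $\lambda$ for any two solutions of \eqref{ode} with $n=0$. By \eqref{homS} and \eqref{hom}, it takes the same value at $t$ and at $t^s$. Now let $s\to\infty$ and use Lemma \ref{le:lat}, a).

d) This is clear at $t=0$. In general, $I^{(-1)}_\kappa(t,\lambda)=I^{(-1)}_\kappa(\lambda)-\rk\kappa\cdot t$ and $(t,1)=0$, and the other coefficients are derivatives or antiderivatives of this one.
\end{proof}

\begin{proposition}\label{prop:loc}
Suppose that $A$ has distinct eigenvalues. Continue the periods along a path to $u=u_i$, and put $\lambda=u+w^2$. There is a unique $\varphi\in K_\CC$ such that $f_\varphi=Rf_{\rm pt}(w)$. It satisfies $(\varphi|\varphi)=2$. If $\alpha\in\wK$ and $(\alpha|\varphi)=0$, then $f_\alpha$ is holomorphic at $\lambda=u$.
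\end{proposition}

\begin{proof}
The coefficient of $(-z)^n$ in $Rf_{\rm pt}$ is
\[
\sqrt{2\pi}\sum_{k\ge0}(-1)^kR_ke_i\,\frac{(\lambda-u)^{k-n-1/2}}{\Gamma(k-n+\frac12)}.
\]
It solves \eqref{ode} by \eqref{R}, and it converges because the singularity is Fuchsian. For $n=-1$ it equals $I^{(-1)}_\varphi$ for a unique $\varphi$. The equality for $n>-1$ follows by differentiation. For $n<-1$ it follows from \eqref{ode}, since $\theta-n-\frac12$ is then invertible. From $I_\varphi=\sqrt2\,e_i/w+O(w)$ and $Ae_i=ue_i$ we get $(\varphi|\varphi)=2$.

For $n=0$, the residue of the system \eqref{ode} at $u$ is the operator $\phi\mapsto((\theta-\frac12)\phi,e_i)\,e_i$. It has rank $1$ and trace $-\frac12$. Hence $I_\alpha=I+cI_\varphi$, where $I$ is a holomorphic solution. The constant $(I,(\lambda-A)I_\varphi)$ is odd in $w$, so it vanishes, and $2c=(\alpha|\varphi)$. If this number is $0$, then $I_\alpha$ is holomorphic, and so are its derivatives and antiderivatives.
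\end{proof}

The vector $\varphi$, which the path determines up to sign, is called a \emph{reflection vector}. Since $f_\varphi$ is odd in $w$, we have
\begin{equation}\label{mon}
f_\alpha(-w)=f_{r\alpha}(w),\qquad r\alpha=\alpha-(\alpha|\varphi)\varphi.
\end{equation}
Note also that $f^-_\alpha$ and $wI_\alpha$ are holomorphic in $w$, and that $f^-_\varphi$ vanishes at $w=0$.

Let us call $(Q,t)$ \emph{admissible} if $A$ has distinct eigenvalues and all reflection vectors are roots. By \eqref{homS} and \eqref{hom}, $(Q,t^s)$ is then admissible for all $s>0$.

\subsection{Integrality of the reflection vectors}\label{sec:int}

Let us introduce the trinomials $W_j(\xi)=\xi^{a_j}+y_j\xi$. We fix $y$ such that their $N-2$ critical values are distinct and non-zero. Let $A_0$ denote $A$ at $Q=0$.

\begin{lemma}\label{le:A0}
\begin{enumerate}
\item[a)] With the convention $\phi_{j,a_j}=(P-y_j\phi_{j,1})/a_j$, we have
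\[
A_01=\sum_j\tilde y_j\phi_{j,1},\qquad A_0\phi_{j,p}=\tilde y_j\phi_{j,p+1},\qquad A_0P=0.
\]
\item[b)] As $Q\to0$, exactly $N-2$ eigenvalues of $A$ tend to the critical values of the $W_j$. The other two, $u_+$ and $u_-$, tend to $0$ and satisfy $(u_+-u_-)^2=16\,Q\,y_1y_2y_3+O(Q^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Give an insertion $\phi$ the weight $1-\deg\phi$. By \eqref{dim}, the weights in a non-zero primary invariant of genus $0$ add up to $2$. In degree $1$, the selection rule shows that the insertions at the $j$-th orbifold point have total weight at least $1-1/a_j$. These three bounds add up to $2$, so they are equalities. Using the initial data and the divisor equation, we get for $\{i,j,k\}=\{1,2,3\}$
\begin{equation}\label{deg1}
\phi_{i,1}\bullet\phi_{k,1}=Q\,(a_j\phi_{j,a_j-1}+y_j)+O(Q^2),\qquad (AP,P)=2Q\,y_1y_2y_3+O(Q^2).
\end{equation}
In degree $0$, an invariant with insertions $\phi_{j,p}$, $\phi_{j,q}$, and $n\ge1$ copies of $\phi_{j,1}$ vanishes unless $p+q=n(a_j-1)$. Thus $n=1$, or else $n=2$ and $p=q=a_j-1$. So at $Q=0$ we have $\phi_{j,1}\bullet\phi_{j,p}=\phi_{j,p+1}$ for $p\le a_j-2$, and
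\[
\phi_{j,1}\bullet(a_j\phi_{j,a_j-1}+y_j)=P+c_j\phi_{j,1}
\]
for some numbers $c_j$. By \eqref{deg1}, the left-hand side is the coefficient of $Q$ in $\phi_{1,1}\bullet\phi_{2,1}\bullet\phi_{3,1}$. It is independent of $j$, so $c_j=0$. Finally, at $Q=0$ the class $\phi_{j,1}$ annihilates $P$ and all $\phi_{i,p}$ with $i\ne j$.

b) The matrix of $A_0$ is block triangular. Its eigenvalues are $0$, $0$, and the numbers $\tilde y_j\xi$ with $a_j\xi^{a_j-1}+y_j=0$. The latter are the critical values of the $W_j$. The vector $e_0=1+\sum_ja_j\phi_{j,a_j-1}/y_j$ satisfies $A_0e_0=2P$. The spectral projector of $A$ for the pair $u_\pm$ is holomorphic in $Q$, and it sends $e_0$ to a vector $e=e_0+O(Q)$. We have
\[
0=\big((A-u_+)(A-u_-)e,P\big)=(Ae,AP)-(u_++u_-)(e,AP)+u_+u_-(e,P).
\]
Here $AP$ and $u_++u_-$ are $O(Q)$. Hence $u_+u_-=-2(P,AP)+O(Q^2)$, and the claim follows from \eqref{deg1}.
\end{proof}

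\begin{proposition}\label{prop:int}
The pair $(Q,t)$ is admissible for all sufficiently small $Q>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: passing to $Q=0$.} For $\alpha\in K_\CC$ put $Y_\alpha=I^{(-1)}_\alpha+\rk\alpha\,\log Q\cdot P$. This is the period of $Q^{\mathcal N}\alpha$, where $\mathcal N$ is the nilpotent operator $\alpha\mapsto\rk\alpha\cdot\varpi/2\pi\ii$. It does not contain $\log Q$, so the $Y_\alpha$ form a fundamental system of solutions which is holomorphic at $Q=0$. Consider a loop that avoids the spectrum of $A_0$. For small $Q>0$, the periods have a constant monodromy $M$ along it. The monodromy of the $Y_\alpha$ is $Q^{-\mathcal N}MQ^{\mathcal N}$. This is a polynomial in $\log Q$ with a finite limit at $Q=0$, so it equals $M$. We may therefore compute $M$ from the $Y_\alpha$ at $Q=0$.

\emph{Step 2: the solutions at $Q=0$.} Choose a root $\xi_j(\lambda)$ of each equation $W_j(\xi)=\lambda$, and a branch of the logarithm. Define $Y(\lambda)\in H$ by
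\begin{equation}\label{Y}
(Y,P)=\lambda,\qquad(Y,\phi_{j,p})=\xi_j^p/p,\qquad(Y,1)=\log(\xi_1\xi_2\xi_3/\lambda).
\end{equation}
Writing a prime for $\partial_\lambda$, we have $(Y',\phi_{j,p})=\xi_j^{p-1}\xi_j'$ for $1\le p\le a_j$, and $(\lambda-\tilde y_j\xi_j)\xi_j'=\xi_j/a_j$. By Lemma \ref{le:A0}, a) and $\sum_j1/a_j=1$, we get $(Y',(\lambda-A_0)\phi)=\deg\phi\cdot(Y,\phi)$ for each basis vector $\phi$. This is equation \eqref{ode} with $n=-1$, so $Y=Y_\alpha$ for some $\alpha\in K_\CC$.

By \eqref{hom}, the limits of $\lambda^{-\deg\phi}(Y_\alpha,\phi)$ as $\lambda\to+\infty$ are $\rk\alpha$, $\chi_{j,-p}(\alpha)/p$, and $2\pi\ii\deg\alpha$ for $\phi=P$, $\phi_{j,p}$, and $1$ respectively. Choose integers $k_j$ such that $\xi_j\sim e^{2\pi\ii k_j/a_j}\lambda^{1/a_j}$ and $(Y,1)\to2\pi\ii\sum_jk_j/a_j$. Comparing the limits gives $\alpha=\prod_jL_j^{k_j}$. In other words, the solutions \eqref{Y} are precisely the $Y_E$ with $E$ a line bundle.

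\emph{Step 3: the critical values.} A simple loop around a critical value of $W_j$ exchanges two branches of $\xi_j$ and fixes the roots of the other two trinomials. Its monodromy $r$ therefore sends some line bundle $E$ to a line bundle $E'$ with $(E|E')=1$ (see Lemma \ref{le:lat}, a)). From $E'=E-(E|\varphi)\varphi$ we get $(E|\varphi)^2=1$. Thus $\varphi=\pm(E-E')\in K$.

\emph{Step 4: the loop around both $u_\pm$.} Let $D$ be a small closed disk centered at $0$, and fix a path from $\Pi$ to $\partial D$. All branches of $\xi_j$ are holomorphic on $D$, and exactly one of them, $\xi_j=\lambda/y_j+\cdots$, vanishes at $0$. Let $E_0$ be a line bundle corresponding to the three vanishing branches. For any line bundle $E$, the order of $\xi_1\xi_2\xi_3/\lambda$ at $0$ is $(E|E_0)$. Since $Y_\varpi=2\pi\ii P$, the monodromy along $\partial D$ is $\alpha\mapsto\alpha+(\alpha|E_0)\varpi$.

For small $Q>0$, let us write $\partial D$ as a product of simple loops around $u_+$ and $u_-$ that vary continuously with $Q$. Their reflection vectors $\varphi_\pm$ are independent of $Q$, and with a suitable labeling the above monodromy is $r_+r_-$. It acts trivially on $K_\CC/K_0$, so we can choose the signs such that $\varphi_+-\varphi_-\in K_0$. Then $r_+r_-\alpha=\alpha+(\alpha|\varphi_-)(\varphi_+-\varphi_-)$. Let us compare the two formulas and use $(\varphi_-|\varphi_-)=(E_0|E_0)=2$. After changing both signs if necessary, we get
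\[
\varphi_-=E_0+\kappa,\qquad\varphi_+=\varphi_-+\varpi,\qquad\kappa\in K_0.
\]

\emph{Step 5: $\kappa\in\ZZ\varpi$.} Consider the function
\[
h=2\cosh(Z_{\varphi_-}/2)=-2\cosh(Z_{\varphi_+}/2),
\]
where we used $Z_\varpi=2\pi\ii$. Near $u_\pm$, the period $Z_{\varphi_\pm}$ is an odd holomorphic function of $\sqrt{\lambda-u_\pm}$. Hence $h$ is single-valued and holomorphic on $D$, and $h(u_\mp)=\pm2$. On $\partial D$ we have
\[
h=\rho g+(\rho g)^{-1},\qquad g=e^{(Y_{E_0},1)/2},\qquad\rho=e^{(Z_\kappa-\log Q)/2}.
\]
The number $\rho$ does not depend on $\lambda$. The function $g$ is single-valued on $\partial D$ by Step 4. As $Q\to0$, it converges there uniformly to $g_0=(\xi_1\xi_2\xi_3/\lambda)^{1/2}$. The limit $g_0$ is holomorphic on $D$, vanishes only at $0$, and satisfies $g_0'(0)^2=1/(y_1y_2y_3)$.

Since $\oint_{\partial D}h\,d\lambda=0$, we have $\rho^{-2}\oint g^{-1}d\lambda=-\oint g\,d\lambda$. The first integral tends to $2\pi\ii/g_0'(0)$ and the second to $0$, so $\rho^{-1}\to0$. Therefore $h/\rho\to g_0$ uniformly on $\partial D$, and hence on $D$ by the maximum principle. It follows that
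\[
\frac4{\rho\,(u_--u_+)}=\frac{h(u_-)-h(u_+)}{\rho\,(u_--u_+)}\longrightarrow g_0'(0).
\]
Let us square this and apply Lemma \ref{le:A0}, b). We get $\rho^2Q=e^{2\pi\ii\deg\kappa}Q^{-\rk\kappa}\to1$. This forces $\rk\kappa=0$ and $\deg\kappa\in\ZZ$, that is, $\kappa\in\ZZ\varpi$.

We can choose the loops in Steps 3 and 4 so that they generate the fundamental group of the complement of the spectrum. Their reflection vectors are roots, so the monodromy group preserves $\Phi$. Up to sign, every reflection vector is the image of one of them under this group.
\end{proof}

\section{Phase factors for the ancestors}\label{sec:phase}

\subsection{An integral formula}

For $\alpha,\beta\in K$ and $\lambda,\mu\in\Pi$ with $\operatorname{Re}\lambda>\operatorname{Re}\mu$, let us define the phase factor at $t$ by
\begin{equation}\label{B}
\log B^{\alpha,\beta}(\lambda,\mu)=-\rk\alpha\,\big(1,I^{(-1)}_\beta(\mu)\big)-\int_\lambda^{\lambda+\infty}\frac{\big(I_\alpha(\zeta),(\theta+\frac12)I^{(-1)}_\beta(\mu)\big)}{\zeta-\mu}\,d\zeta,
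\end{equation}
where the path is a horizontal ray. By \eqref{hom}, $I_\alpha(\zeta)$ tends to $\rk\alpha\cdot1$ and is $O(|\zeta|^{-1/l})$ modulo $\CC\cdot1$. The image of $\theta+\frac12$ is orthogonal to $1$, so the integral converges, locally uniformly in $t$. Note that $(\theta+\frac12)I^{(-1)}_\beta(\mu)=(\mu-A)I_\beta(\mu)$. By Lemma \ref{le:B0}, at $t=0$ we recover the phase factor from the introduction.

\begin{proposition}\label{prop:B}
\begin{enumerate}
\item[a)] We have
\begin{gather}
\label{dB}
\partial_\lambda\log B^{\alpha,\beta}=\frac{(I_\alpha(\lambda),(\mu-A)I_\beta(\mu))}{\lambda-\mu},\qquad
\partial_\mu\log B^{\alpha,\beta}=\frac{(I_\beta(\mu),(\lambda-A)I_\alpha(\lambda))}{\mu-\lambda},\\
\label{dB2}
(\partial_\lambda+\partial_\mu)\log B^{\alpha,\beta}=-(I_\alpha(\lambda),I_\beta(\mu)).
\end{gather}
\item[b)] The function $(\lambda-\mu)^{-(\alpha|\beta)}B^{\alpha,\beta}$ extends to a holomorphic function without zeros on $\Pi\times\Pi$, which depends continuously on $t$.
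\item[c)] We have $B^{\alpha,\beta}(\lambda,\mu)=B^{\beta,\alpha}(\mu,\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The first formula is clear. By \eqref{ode} and the skew-symmetry of $\theta$,
\[
(\partial_\zeta+\partial_\mu)\big(I_\alpha(\zeta),(\mu-A)I_\beta(\mu)\big)=(\mu-\zeta)\,\partial_\zeta\big(I_\alpha(\zeta),I_\beta(\mu)\big).
\]
Thus $\partial_\lambda+\partial_\mu$ turns the integrand of \eqref{B} into a total derivative. The boundary term at infinity cancels the derivative of the first term of \eqref{B}, and we get \eqref{dB2}. The formula for $\partial_\mu$ follows by subtraction.

b) By Proposition \ref{prop:per}, c), the closed form $d\log B^{\alpha,\beta}-(\alpha|\beta)\,d\log(\lambda-\mu)$ is holomorphic on $\Pi\times\Pi$. It remains to integrate it.

c) By \eqref{dB}, the ratio of the two sides is independent of $\lambda$ and $\mu$. By \eqref{hom}, the expression \eqref{B} takes the same value at $(t^s,\lambda,\mu)$ and at $(t,s\lambda,s\mu)$. So the ratio is the same for $t$ and $t^s$. As $s\to\infty$ it tends to $1$ by Lemma \ref{le:B0}.
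\end{proof}

We can now define $b_\alpha$ at $t$ by \eqref{b}. By \eqref{dB2}, we have $\partial_\lambda\log b_\alpha=-(I_\alpha,I_\alpha)$. Hence $b_\alpha$ can be continued along any path that avoids the spectrum of $A$, and the result is continuous in $t$.

\subsection{Behavior at a canonical coordinate}\label{sec:U}

Suppose that $(Q,t)$ is admissible. Let $U\supset\Pi$ be a simply connected domain that contains exactly one eigenvalue $u$ of $A$. The branched double cover $\wU=\{w:u+w^2\in U\}$ is also simply connected. Let us identify $\Pi$ with one of the two sheets above it. The periods become meromorphic functions on $\wU$ with poles only at $0$, and \eqref{mon} holds with a root $\varphi$. On $\wU\times\wU$ we write
\[
\lambda=u+v^2,\qquad\mu=u+w^2,
\]
and use $v,w$ as arguments. By a \emph{unit} we mean a holomorphic function without zeros.

\begin{proposition}\label{prop:con}
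Let $\alpha,\beta\in K$.
\begin{enumerate}
\item[a)] $B^{\alpha,\beta}$ is the product of $(v-w)^{(\alpha|\beta)}(v+w)^{(r\alpha|\beta)}$ and a unit on $\wU\times\wU$.
\item[b)] We have $B^{\alpha,\beta}(v,-w)=B^{\alpha,r\beta}(v,w)$ and $B^{\alpha,\varphi}(v,0)=1$.
\item[c)] For $v\ne0$, the Taylor series of $B^{\alpha,\varphi}(v,w)$ at $w=0$ is $\exp\omega(f^+_\alpha(v),f_\varphi(w))$.
\item[d)] If $\alpha$ is a root, then $w^{(\alpha|\varphi)^2}b_\alpha(w)$ is a unit on $\wU$, and $b_\alpha(-w)=b_{r\alpha}(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) By \eqref{dB}, the function
\[
(v^2-w^2)\,\partial_v\log B^{\alpha,\beta}=\big(2vI_\alpha(v),(\theta+\tfrac12)I^{(-1)}_\beta(w)\big)
\]
is holomorphic on $\wU\times\wU$. By Proposition \ref{prop:per}, c) and \eqref{mon}, it agrees with $(\alpha|\beta)(v+w)+(r\alpha|\beta)(v-w)$ on the lines $v=\pm w$. The difference is therefore divisible by $v^2-w^2$. The same argument applies to $\partial_w$. Hence the closed form
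\[
d\log B^{\alpha,\beta}-(\alpha|\beta)\,d\log(v-w)-(r\alpha|\beta)\,d\log(v+w)
\]
is holomorphic on the simply connected domain $\wU\times\wU$.

b) Let $w$ vary in a relatively compact subdomain of $\wU$ that contains $0$ and meets $\Pi$. For $\operatorname{Re}\lambda$ large, formula \eqref{B} defines a holomorphic function on this whole subdomain, so it remains valid there. Its right-hand side is a linear function of $I^{(-1)}_\beta(w)$, with coefficients that depend on $w$ only through $\mu$. Since $I^{(-1)}_\beta(-w)=I^{(-1)}_{r\beta}(w)$ and $I^{(-1)}_\varphi(0)=0$, both identities hold for such $\lambda$ and small $w$. By a) they hold everywhere.

c) The series
\[
\omega(f^+_\alpha(v),f_\varphi(w))=\sum_{k\ge0}(-1)^{k+1}\big(I^{(k)}_\alpha(v),I^{(-k-1)}_\varphi(w)\big)
\]
is a formal power series in $w$ without constant term, because its $k$-th term is $O(w^{2k+1})$. Under $\partial_\lambda+\partial_\mu$ it telescopes to $-(I_\alpha(v),I_\varphi(w))$. By b) and \eqref{dB2}, a branch of $\log B^{\alpha,\varphi}$ has the same two properties. The difference $\sum_{n\ge1}c_n(v)w^n$ thus satisfies $\frac n2c_n=-\partial_\lambda c_{n-2}$ with $c_{-1}=c_0=0$, so it vanishes.

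d) The first claim follows from a), since $(r\alpha|\alpha)=2-(\alpha|\varphi)^2$. Part b) and the symmetry of $B$ give $B^{\alpha,\alpha}(-v,-w)=B^{r\alpha,r\alpha}(v,w)$, which implies the second.
\end{proof}

\section{From KdV to the Hirota equations}\label{sec:hqe}

\subsection{The bilinear operator at $t$}\label{sec:def}

In this subsection $t$ is arbitrary, and $X^\alpha$, $J_\alpha$, $b_\alpha$ are built from the periods at $t$. For $\alpha,\beta\in\wK$ put
\[
T_{\alpha,\beta}=\no{J_\alpha J_\beta}+\big(I^{(1)}_\alpha,(\lambda-A)I^{(1)}_\beta\big).
\]
Choose $\gamma_i,\gamma^i\in\wK$ ($1\le i\le N$) that project to dual bases of $\wK/\CC\varpi$, and define
\begin{equation}\label{Omt}
\Omega(t,\lambda)=\sum_{\alpha\in\Phi_{\rm aff}}b_\alpha X^\alpha-\sum_{n\in\ZZ}b_{n\delta}X^{n\delta}\,\mathcal C,\qquad
\mathcal C=\frac12\sum_{i=1}^NT_{\gamma_i,\gamma^i}.
\end{equation}
We will apply this operator to polynomials and evaluate the result on the affine spaces
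\[
\Sigma_m(t)=\{(\x',\x'')\in H[z]\times H[z]:\ \omega(f_\varpi(t,\lambda),\x'-\x'')=2\pi\ii m\text{ for all }\lambda\},\qquad m\in\ZZ.
\]
Since $f_\varpi(0,\lambda)=2\pi\ii\sum_{k\ge0}\frac{\lambda^k}{k!}P(-z)^{-k-1}$, the restriction to $\Sigma_m(0)$ is the substitution in Theorem \ref{main}.

\begin{proposition}\label{prop:op}
Let $F$ be a polynomial.
\begin{enumerate}
\item[a)] For $\kappa\in\ZZ\delta+\ZZ\varpi$ and $\alpha\in K$ we have $b_{\kappa+\alpha}X^{\kappa+\alpha}=b_\kappa X^\kappa\,b_\alpha X^\alpha$. The sums in $\Omega(t,\lambda)F$ converge absolutely and locally uniformly, also after analytic continuation in $\lambda$.
\item[b)] On $\Sigma_m(t)$, the function $b_\alpha X^\alpha F$ depends only on $\alpha$ modulo $\ZZ\varpi$, and $X^{n\delta}\mathcal CF$ does not depend on the choice of $\gamma_i,\gamma^i$.
\item[c)] On $\Sigma_m(0)$ we have $\Omega(0,\lambda)F=\Omega_{\rm aff}(\lambda)F$.
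\end{enumerate}
\end{proposition}

\begin{proof}
a) Since $I_\kappa=\rk\kappa\cdot1$, the integral in \eqref{B} vanishes for the pair $(\kappa,\alpha)$. Thus
\[
\log B^{\kappa,\alpha}(\lambda,\mu)=-\rk\kappa\,Z_\alpha(\mu)=\omega(f^+_\kappa,f_\alpha(\mu)).
\]
By the symmetry of $B$ we get $b_{\kappa+\alpha}=b_\kappa b_\alpha e^{2\omega(f_\kappa^+,f_\alpha)}$, and the identity follows from \eqref{X}. We also get $b_\varpi=1$ and $b_{n\delta}=Q^{n^2l^2}$. We have $\langle\delta,L^{-1}\rangle=0$, so by Lemma \ref{le:lat} the set $\Phi_{\rm aff}$ is a finite union of cosets $\alpha+\ZZ\delta$. In each of the resulting sums over $n$, the $n$-th term is bounded by $|Q|^{n^2l^2}e^{O(|n|)}$.

b) Since $f_\varpi^+=0$, both $X^\varpi$ and $J_\varpi$ are multiplication operators. On every $\Sigma_m(t)$ they are equal to $1$ and $0$ respectively. Together with a), this proves the first claim. The operator $X^{n\delta}$ involves the shift of $\x'-\x''$ by $-2nl\cdot1$, which maps $\Sigma_m(t)$ to $\Sigma_{m-2nl}(t)$. Therefore
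\begin{equation}\label{van}
X^{n\delta}J_\varpi F'=0\quad\text{on }\Sigma_m(t)\text{ for every function }F'.
\end{equation}
Another choice of $\gamma_i,\gamma^i$ changes $\mathcal C$ by an operator $T_{\varpi,\beta}=J_\varpi J_\beta$, so the second claim follows.

c) Let us use the bases \eqref{bases}. At $t=0$, the vectors $I_{\gamma_i}$ and $\lambda I_{\gamma^i}$ form dual bases of $H$, and $I^{(1)}_\gamma=\lambda^{-1}(\theta-\frac12)I_\gamma$. So the scalar part of $\mathcal C$ is $\operatorname{tr}\big((\theta-\frac12)^T(\theta-\frac12)\big)/2\lambda^2$, which is the first term of \eqref{vir}. By \eqref{Lambda}, the last term of \eqref{vir} is
\[
\frac1l\,\no{J_\delta J_\Lambda}+\frac1{2\pi\ii\,l}\,J_\varpi\,\partial_\nu J^\nu_\delta\big|_{\nu=0}.
\]
Hence $\mathcal L-\mathcal C$ is the second summand here, and it does not contribute by \eqref{van}.
\end{proof}

\subsection{The local computation}

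Let us return to the setting of Section \ref{sec:U}. Fix one of the polynomials $F=F_k$ from \eqref{Fk} and an arbitrary point $(\x',\x'')\in H[z]\times H[z]$. Put $G(f)=(X^fF)(\x',\x'')$. By Propositions \ref{prop:kdv} and \ref{prop:loc}, the series $X^{f_\varphi(w)/2}F$ has no negative odd powers of $w$. Let us apply $X^g$ to it, where $g\in H[\![z,z^{-1}]\!]$ is arbitrary, and use \eqref{X}. We find that
\begin{equation}\label{key}
e^{\omega(g^+,f_\varphi(w))}\,G\big(g+\tfrac12f_\varphi(w)\big)\in\CC(\!(w)\!)\quad\text{has no negative odd powers of }w.
\end{equation}

\begin{proposition}\label{prop:reg}
At the point $(\x',\x'')$, the following are holomorphic functions of $\lambda\in U$:
\begin{enumerate}
\item[a)] $b_\alpha X^\alpha F$, where $\alpha$ is a root with $(\alpha|\varphi)=0$;
\item[b)] $(b_\alpha X^\alpha+b_{r\alpha}X^{r\alpha})F$, where $\alpha$ is a root with $(\alpha|\varphi)=1$;
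\item[c)] $(b_\varphi X^\varphi+b_{-\varphi}X^{-\varphi}-\frac14T_{\varphi,\varphi})F$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) This follows from Propositions \ref{prop:loc} and \ref{prop:con}, d).

b) Put $\alpha'=(\alpha+r\alpha)/2=\alpha-\varphi/2$. Then $(\alpha'|\varphi)=0$, so $f_{\alpha'}$ is holomorphic and $B^{2\alpha',\varphi}$ is a unit. Let $\sigma(v,w)$ be the square root of this unit with $\sigma(v,0)=1$. By Proposition \ref{prop:con}, we have $\sigma(v,-w)=\sigma(v,w)^{-1}$, and $\sigma$ is the exponential factor in \eqref{key} for $g=f_{\alpha'}(v)$. Therefore
\[
\sigma\,G\big(f_{\alpha'}(v)+\tfrac12f_\varphi(w)\big)-\sigma^{-1}G\big(f_{\alpha'}(v)-\tfrac12f_\varphi(w)\big)
\]
has no pole along $w=0$, that is, it is holomorphic on $\wU\times\wU$. Next, using $\alpha-r\alpha=\varphi$ and the symmetry of $B$, we have
\[
\frac{B^{\alpha,\alpha}(v,w)}{B^{r\alpha,r\alpha}(v,w)}=B^{\alpha,\varphi}(v,w)\,B^{\varphi,r\alpha}(v,w)=\sigma(v,w)^2\,\frac{B^{r\alpha,\varphi}(w,v)}{B^{r\alpha,\varphi}(v,w)}.
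\]
The function $B^{r\alpha,\varphi}$ has a simple pole along $v=w$, so the last fraction equals $-1$ there. On the diagonal we thus have $b_{r\alpha}=-\sigma^{-2}b_\alpha$, and
\[
b_\alpha G(f_\alpha)+b_{r\alpha}G(f_{r\alpha})=b_\alpha\sigma^{-1}\big(\sigma\,G(f_\alpha)-\sigma^{-1}G(f_{r\alpha})\big).
\]
By Proposition \ref{prop:con}, d) and \eqref{mon}, the right-hand side has at most a simple pole at $w=0$, while the left-hand side is even in $w$. Hence both are holomorphic on $U$.

c) Write $f=f_\varphi$ and $I=I_\varphi$. By Proposition \ref{prop:con}, $B^{\varphi,\varphi}$ has a square root $\sigma=\frac{v-w}{v+w}\,\sigma_0(v,w)$, where $\sigma_0$ is a unit and $\sigma_0(v,0)=1$. The function $\sigma_0$ is symmetric, because $\sigma_0(v,w)/\sigma_0(w,v)$ has square $1$ and equals $1$ on the diagonal. Moreover, $\sigma(v,-w)=\sigma(-v,w)=\sigma(v,w)^{-1}$. Consider
\[
\Xi(v,w)=(\lambda-\mu)\,\sigma(v,w)\,G\big(\tfrac12f(v)+\tfrac12f(w)\big),\qquad
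\Theta(v,w)=\sum_{\varepsilon,\varepsilon'=\pm1}\varepsilon\varepsilon'\,\Xi(\varepsilon v,\varepsilon'w).
\]
Since $(\lambda-\mu)\sigma=(v-w)^2\sigma_0$, these are symmetric meromorphic functions with poles only along $vw=0$. By \eqref{key} with $g=f(\pm v)/2$ and Proposition \ref{prop:con}, c), $\Theta$ has no pole along $w=0$. By symmetry it has none along $v=0$. So $\Theta$ is holomorphic, and it is odd in each variable.

Put $c(w)=\sigma_0(w,w)^{1/2}/2w$. This is an odd function with a simple pole at $0$, and $c^4=b_\varphi=b_{-\varphi}$. Therefore $c(v)c(w)\Theta$ is a holomorphic function of $(\lambda,\mu)\in U\times U$. We will show that the expression in c) is one of its Taylor coefficients along the diagonal. Near a point with $v=w\ne0$, write $\sigma=(\lambda-\mu)\,c(v)c(w)\,e^{\vartheta}$, where $\vartheta(\lambda,\mu)$ is holomorphic, symmetric, and zero on the diagonal. With $g_\pm=(f(v)\pm f(w))/2$, we have
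\begin{equation}\label{ope}
c(v)c(w)\Theta=(\lambda-\mu)^2c(v)^2c(w)^2e^{\vartheta}\big(G(g_+)+G(-g_+)\big)-e^{-\vartheta}\big(G(g_-)+G(-g_-)\big).
\end{equation}

Let us find the leading term of $\vartheta$. Put $q_k=(I^{(k)},(\mu-A)I)$ and $q=(I^{(1)},(\mu-A)I^{(1)})$, with all periods evaluated at $\mu$. By \eqref{dB},
\[
2\partial_\mu\partial_\lambda\vartheta=\partial_\mu\,\frac{(I(\lambda),(\mu-A)I(\mu))-2}{\lambda-\mu}=q_1'-\tfrac12q_2+O(\lambda-\mu).
\]
Differentiating $q_0=2$ gives $q_1=-\frac12(I,I)$, so $q_1'=-(I^{(1)},I)$. Differentiating the definition of $q_1$ gives $q_1'=q_2+(I^{(1)},I)+q$. Adding the two, we get $q_1'-\frac12q_2=\frac12q$. Since $\vartheta$ vanishes to second order on the diagonal,
\[
\vartheta=-\tfrac18\,q\,(\lambda-\mu)^2+O\big((\lambda-\mu)^3\big).
\]
Furthermore, $g_-=\frac12(\lambda-\mu)\partial_\mu f+O((\lambda-\mu)^2)$, and therefore
\[
G(g_-)+G(-g_-)=2F+\tfrac14(\lambda-\mu)^2\,\no{J_\varphi J_\varphi}F+O\big((\lambda-\mu)^3\big).
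\]
Thus the coefficient of $(\lambda-\mu)^2$ in the Taylor series of \eqref{ope} at $\lambda=\mu$ is
\[
b_\varphi\big(G(f)+G(-f)\big)-\tfrac14\big(\no{J_\varphi J_\varphi}+q\big)F.
\]
This is the expression in c), evaluated at $\mu$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proposition}\label{prop:anc}
If $(Q,t)$ is admissible, then the value of $\Omega(t,\lambda)F_k$ at any point of $\Sigma_m(t)$ extends from $\Pi$ to an entire function of $\lambda$.
\end{proposition}

\begin{proof}
Let $U$ and $\varphi$ be as in Section \ref{sec:U}. By Proposition \ref{prop:op}, b), the first sum in \eqref{Omt} can be taken over $\Phi/\ZZ\varpi$. We may also choose $\gamma_1=\varphi$, $\gamma^1=\varphi/2$, and all other $\gamma_i,\gamma^i$ orthogonal to $\varphi$. Let us group the terms according to the value of $(\alpha|\varphi)$.

The terms with $(\alpha|\varphi)=0$ are holomorphic on $U$ by Proposition \ref{prop:reg}, a). Those with $(\alpha|\varphi)=\pm1$ form pairs $\alpha,r\alpha$, and each pair is holomorphic by part b). The remaining classes are $\pm\varphi+n\delta$ with $n\in\ZZ$. Together with the $n$-th term of the second sum in \eqref{Omt}, they contribute
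\[
b_{n\delta}X^{n\delta}\Big(b_\varphi X^\varphi+b_{-\varphi}X^{-\varphi}-\frac14T_{\varphi,\varphi}-\frac12\sum_{i\ge2}T_{\gamma_i,\gamma^i}\Big)F_k.
\]
The operator $b_{n\delta}X^{n\delta}$ shifts $(\x',\x'')$ by a constant and multiplies by an entire function of $\lambda$. So this contribution is holomorphic on $U$ by Proposition \ref{prop:reg}, c) and Proposition \ref{prop:loc}. The sum of all groups converges locally uniformly on $U\setminus\{u\}$, and hence on $U$ by the maximum principle.

Finally, choose an $\RR$-linear function $\ell:\CC\to\RR$ that separates the eigenvalues and is not proportional to $\operatorname{Re}$. Number the eigenvalues so that $\ell(u_1)<\dots<\ell(u_N)$, and put
\[
U_i=\Pi\cup\{\lambda:\ell(u_{i-1})<\ell(\lambda)<\ell(u_{i+1})\},\qquad\ell(u_0)=-\infty,\quad\ell(u_{N+1})=+\infty.
\]
Each $U_i$ is a union of two overlapping convex sets, so it is simply connected. These domains cover $\CC$, and their pairwise intersections are connected and contain $\Pi$. The extensions to the $U_i$ therefore glue together.
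\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $Q>0$ is small, and let $t$ be as in Proposition \ref{prop:int}. Fix $k$ and a point $(\x',\x'')\in\Sigma_m(0)$. The series $S=S(t^s,z)$ preserves $\omega$, and $f_\varpi(t^s,\lambda)=Sf_\varpi(0,\lambda)$ contains only negative powers of $z$. Hence the point $((S\x')^+,(S\x'')^+)$ lies in $\Sigma_m(t^s)$. Let $h_s(\lambda)$ be the value of $\Omega(t^s,\lambda)F_k(t^s)$ at this point. By Proposition \ref{prop:anc}, $h_s$ is entire.

As $s\to\infty$, we have $t^s\to0$, $\|A\|\to0$, and $S\to1$. By Proposition \ref{prop:op}, the functions $h_s$ converge to $(\Omega_{\rm aff}(\lambda)F_k(0))(\x',\x'')$, locally uniformly in $\log\lambda$. By the maximum principle, the limit is entire as well.

Let us use $\x''$ and the components of $\x'$ other than the $x'_{n,0,0}$ as coordinates on $\Sigma_m(0)$, and consider a Taylor coefficient of $\Omega_{\rm aff}(\lambda)F_k(0)$ in these coordinates. By the definition of $\Omega_{\rm aff}$, it is a finite linear combination of functions $\lambda^{i/l}(\log\lambda)^{i'}$. The coefficients of this combination are holomorphic in $\log Q$ for $|Q|<1$, by the bound in the proof of Proposition \ref{prop:op}, a). For small $Q>0$ the Taylor coefficient is entire in $\lambda$ by Cauchy's formula, so only non-negative integer powers of $\lambda$ occur. By the identity theorem, the same is true for all $0<|Q|<1$.

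By \eqref{Fk} and \eqref{DA}, the coefficient of $\hbar^{n/2}$ times a monomial of degree $d$ in $\mathbf t',\mathbf t''$ in Theorem \ref{main} is $e^{2F^{(1)}(0)}$ times such a Taylor coefficient with $k=n+d$ (or zero if $n+d<0$). This proves the statement about $\D$. Since $F_0=1$, the case $k=0$ is the statement about the constant function.
\end{proof}

\end{document}
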